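\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\bmo}{\mathrm{bmo}^{-1}}
\newcommand{\Boch}{\overrightarrow{\Delta}}

\title[Navier-Stokes equations with rough data on manifolds]{The Navier-Stokes equations with rough data of infinite energy on non-compact manifolds}
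\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Koch-Tataru type theorem on every manifold of bounded geometry whose Laplace-Beltrami and Stokes operators have a spectral gap in $L^2$. Data that are small in $\bmo$ and in a large scale Morrey norm, which allows infinite energy and does not force decay at infinity, give global and exponentially decaying solutions. The curvature need not have a sign and the metric need not be Einstein.

We deduce a Fujita-Kato theorem in $L^n$ alone under an explicit Ricci pinching, which covers the quarter-pinched Hadamard $3$-manifolds of bounded geometry.

We also show that some restriction is needed: for every $n\ge16$ there is a Hadamard manifold with negative Ricci curvature on which the fluid at rest is unstable in $L^n$.
\end{abstract}
\maketitle

\section{Introduction}

We study the global solvability, for small data, of the equations of a viscous incompressible fluid that fills a non-compact Riemannian manifold $M$ of dimension $n\ge2$. The model is the theory in $\RR^n$, where the velocity $u$ and the pressure $\pi$ solve
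\begin{equation}\label{flat}
\partial_tu+\dive(u\otimes u)+\nabla\pi=\Delta u,\qquad \dive u=0,\qquad u_{|t=0}=u_0 .
\end{equation}
The Leray projector $\PP$ and Duhamel's formula turn \eqref{flat} into
$$u(t)=e^{t\Delta}u_0-\int_0^t\PP e^{(t-s)\Delta}\dive(u\otimes u)\,ds,$$
which has a global solution when $u_0$ is small in a suitable scale invariant space. This was shown in Sobolev spaces by Fujita and Kato \cite{FK}, in $L^n$ by Kato \cite{Kato}, in Morrey spaces in \cite{Kato92}, \cite{Taylor}, and in $BMO^{-1}$, which contains all of these, by Koch and Tataru \cite{KT}. Well-posedness fails in the still larger space $\dot B^{-1}_{\infty,\infty}$ (see \cite{BP}).

Pierfelice \cite{P} carried Kato's method over to Hadamard manifolds (complete, simply connected, of non-positive sectional curvature) with bounded geometry and $\Ric\le-c_0g<0$. She obtained global solutions for data small in $L^n$ when the metric is Einstein \cite[Theorem 5.2]{P}, and for data small in $L^n\cap L^2$ in general \cite[Theorem 5.4]{P}. The difference comes from the pressure. If the metric is not Einstein, the pressure contributes a non-local linear term, which was controlled for large times through the energy.

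On the hyperbolic spaces $\HH^n$ the theory was developed further by Balentine \cite{Bal}, and the exact $L^p$ decay rates on $\HH^3$ were found by Wang and Braunstein \cite{WB1}. Two recent works are the closest to ours. Chaves-Santos and Ferreira \cite{CF} treat data in Morrey spaces; for the system considered here, in negative curvature, their solutions are global when the metric is Einstein. Wang and Braunstein \cite{WB2} treat small $L^3$ data on Hadamard $3$-manifolds with sectional curvature in $[-b^2,-a^2]$, provided that $b^2/a^2<1+13/(9C_3)$. Here $C_3\ge1$ is the norm of $I-\PP$ on $L^3$, so their condition requires $b^2/a^2<22/9$.

Our purpose is to weaken the assumptions on the manifold, on the local regularity of the data and on their size at infinity, and to show that the last of these meets a real obstruction. The paper is organized in the following way. Section \ref{sgeo} describes the manifolds: the conditions on the sign of the curvature and on the topology are replaced by two $L^2$ spectral gaps. Section \ref{sNS} fixes the form of the equations. In section \ref{sdisp} we prove that the Stokes semigroup decays exponentially in a range of Lebesgue and Morrey spaces, with no $L^2$ norm on the right hand side, and we estimate this range explicitly. The proof measures the angle between gradients and divergence free fields in $L^2$ spaces with almost superharmonic weights. Section \ref{sKT} contains the main result, Theorem \ref{main}, which gives global solutions for small data of $\bmo$ regularity on all our manifolds. It contains the small data statements of both theorems of \cite{P} and, on $\HH^n$, covers the Morrey data of \cite{CF}. For $L^3$ data in dimension three it allows $b^2/a^2\le9/2$. In section \ref{sopt} we construct growing Stokes modes. They show that, for $n\ge16$, smallness in $L^2$ cannot simply be deleted from \cite[Theorem 5.4]{P} if the solutions are to remain small.

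\section{Geometry and function spaces}\label{sgeo}

\subsection{Laplacians}
Vector fields and $1$-forms are identified through the metric $g$, and $\Ric$ also denotes the Ricci operator. We write $\Delta_g$ for the Laplace-Beltrami operator, $\Boch=-\nabla^*\nabla$ for the Bochner Laplacian and
$$\Delta_H=d^*d+dd^*=-\Boch+\Ric$$
for the Hodge Laplacian. We shall often use Kato's inequality $|\nabla|u||\le|\nabla u|$. We set
$$\mathfrak a(u)=\int_M\big(|\nabla u|^2-\Ric(u,u)\big).$$
If $\dive u=0$, then $\mathfrak a(u)=2\|\Def u\|_2^2$, where $\Def u$ is the symmetric part of $\nabla u$.

\subsection{The class of manifolds}
Throughout, $M$ is smooth, connected and complete. Our assumptions are:
\begin{itemize}
\item {\bf(A1)} the curvature tensor and its first covariant derivative are bounded, and the injectivity radius has a positive lower bound;
\item {\bf(A2)} the bottom $\lambda_0$ of the $L^2$ spectrum of $-\Delta_g$ is positive;
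\item {\bf(A3)} $\mathfrak a(u)\ge\lambda_1\|u\|_2^2$ for some $\lambda_1>0$ and all divergence free $u\in H^1$.
\end{itemize}

\begin{remark}
By Kato's inequality, {\bf(A3)} holds if $\Ric\le cg$ with $c<\lambda_0$. The manifolds of \cite{P} satisfy {\bf(A2)} (see \cite{Setti} and \cite[Remark 2.3]{P}), hence {\bf(A1-3)}. Further examples are $\HH^k\times N$, with $k\ge2$ and $N$ a Euclidean space or a flat torus, and the universal covers of compact manifolds with $\Ric\le0$ and non-amenable fundamental group \cite{Brooks}.
\end{remark}

\begin{remark}\label{facts}
We shall use the following known consequences of {\bf(A1)}.
\begin{enumerate}
\item $|B(x,r)|\le Cr^ne^{Cr}$ for all $r$, and $|B(x,r)|\ge cr^n$ for $r\le1$.
\item For $0<t\le2$, the kernels of $e^{t\Delta_g}$, $e^{-t\Delta_H}$ and $\sqrt t\,\nabla e^{-t\Delta_H}$ are bounded by $Ct^{-n/2}e^{-cd(x,y)^2/t}$ (see \cite{LY}, \cite{BDG}). Such bounds pass to adjoints and, by (1), to products.
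\item The kernel of $G=(1-\Delta_g)^{-1}$ is at least $ce^{-Cd(x,y)}$, by heat kernel comparison with a hyperbolic space \cite{CY}.
\item For $\ell$ large, $\nabla(\ell-\Delta_g)^{-1/2}$ is bounded on $L^q$, $1<q<\infty$ \cite{Bakry}.
\item $\Delta_H$ is non-negative and self-adjoint on $L^2$, with core $C_c^\infty$ and domain $H^2$, and $\|z\|_{H^2}\lesssim\|\Delta_Hz\|_2+\|z\|_2$.
\end{enumerate}
\end{remark}

\subsection{Morrey spaces at large scales}
For $1\le q<\infty$ and $\gamma\ge0$, let
$$\|f\|_{q,\gamma,x}=\Big(\int_Me^{-\gamma d(x,y)}|f(y)|^q\,dy\Big)^{1/q},\qquad \|f\|_{\cM^q_\gamma}=\sup_{x\in M}\|f\|_{q,\gamma,x}.$$
The first norm defines a space $L^q_\gamma$ which does not depend on $x$. Operator bounds on $L^q_\gamma$ are always meant uniformly in $x$, so they also hold on $\cM^q_\gamma$. We put $\cM^\infty_\gamma=L^\infty$. Note that $\cM^q_0=L^q$. For $\gamma>0$ the space $\cM^q_\gamma$ contains functions that do not decay, such as the indicator of a tube around a geodesic ray.

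For $0<r\le1$ we introduce an average and a kernel,
$$\cA_rf(x)=r^{-n}\int_{B(x,r)}f,\qquad k_r(x,y)=\frac{r\,e^{-cd(x,y)^2}}{(r+d(x,y))^{n+1}},$$
and $k_r$ also denotes the integral operator. The constant $c>0$ may decrease from one occurrence to the next. By Remark \ref{facts}(1), $\int k_r(x,y)e^{Nd(x,y)}dy\le C_N$ for every $N$. Schur's test then bounds $k_r$ and $\cA_r$ on $L^q_\gamma$ and on $L^\infty$, uniformly in $r$. Fubini's theorem gives, for $f\ge0$,
\begin{equation}\label{aver}
k_rf(x')\lesssim k_r(\cA_rf)(x)\qquad\text{if }d(x,x')\le r .
\end{equation}
The Gaussian of Remark \ref{facts}(2) is $O(k_r)$ when $t$ is comparable to $r^2$. Thus $e^{-t\Delta_H}$ is a strongly continuous semigroup on $L^q_\gamma$. By H\"older's inequality, first for $\tilde q=\infty$ and then in general,
\begin{equation}\label{heat}
\|e^{-t\Delta_H}f\|_{\cM^{\tilde q}_\gamma}\lesssim t^{-\frac n2(\frac1q-\frac1{\tilde q})}\|f\|_{\cM^q_\gamma},\qquad q\le\tilde q\le\infty,\quad 0<t\le1 .
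\end{equation}

\subsection{The Leray projector and Hardy weights}
Assume {\bf(A1-2)}. Then $\Delta_g:H^1\to H^{-1}$ is invertible, and we define on $L^2$ vector fields
$$\Pi=\Delta_g^{-1}\dive,\qquad \QQ=\nabla\Pi,\qquad \PP=I-\QQ .$$
The operator $\QQ$ is the orthogonal projector onto $\nabla H^1$. It commutes with $e^{-t\Delta_H}$, because $e^{-t\Delta_H}\nabla=\nabla e^{t\Delta_g}$. Moreover $\PP\Delta_H=d^*d$ on $H^2$.

\begin{definition}
A bounded, locally Lipschitz function $\varphi$ is \emph{$\theta$-admissible} if $\|f\nabla\varphi\|_2\le\theta\|\nabla f\|_2$ for all $f\in C_c^\infty(M)$. We write $\langle u,v\rangle_\varphi=\int e^{2\varphi}g(u,v)$ and $\|u\|_\varphi=\|e^\varphi u\|_2$.
\end{definition}

The inequality extends to $H^1$ functions and, by Kato's inequality, to $H^1$ vector fields. Hence multiplication by $e^{\pm\varphi}$ preserves $H^1$. When admissible functions are added, their constants add. A bounded $L$-Lipschitz function is $L/\sqrt{\lambda_0}$-admissible.

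Weighted $L^2$ bounds for $\QQ$, with powers of superharmonic functions as weights, were studied by Carron and Lansade \cite{CL}. For us the important point is the second inequality below, whose constant vanishes with $\theta$.

\begin{lemma}\label{angle}
Let $\varphi$ be $\theta$-admissible with $\theta<1$, and let $f,u\in L^2$ with $\dive u=0$. Then $\|\Pi f\|_\varphi\le C_\theta\|f\|_\varphi$ and
$$\|\QQ f\|_\varphi\le\frac{1+\theta^2}{1-\theta^2}\|f\|_\varphi,\qquad |\langle\QQ f,u\rangle_\varphi|\le\frac{2\theta}{1-\theta^2}\|f\|_\varphi\|u\|_\varphi .$$
\end{lemma}

\begin{proof}
Let $\pi=\Pi f$, which we may suppose non-zero, and $w=e^\varphi\pi$. Set
$$\xi_-=e^\varphi\nabla\pi=\nabla w-w\nabla\varphi,\qquad \xi_+=e^{-\varphi}\nabla(e^{2\varphi}\pi)=\nabla w+w\nabla\varphi .$$
With $\nu=(1-\theta^2)/(1+\theta^2)$, admissibility gives
\begin{align*}
\langle\xi_-,\xi_+\rangle&=\|\nabla w\|_2^2-\|w\nabla\varphi\|_2^2\ge\nu\big(\|\nabla w\|_2^2+\|w\nabla\varphi\|_2^2\big)\\
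&=\tfrac\nu2\big(\|\xi_-\|_2^2+\|\xi_+\|_2^2\big)\ge\nu\|\xi_-\|_2\|\xi_+\|_2 .
\end{align*}
The fields $f-\nabla\pi$ and $u$ are divergence free and $e^{2\varphi}\pi\in H^1$. Therefore
$$\langle\xi_-,\xi_+\rangle=\langle e^\varphi f,\xi_+\rangle,\qquad\langle e^\varphi u,\xi_+\rangle=0 .$$
The first identity yields $\|\xi_-\|_2\le\nu^{-1}\|f\|_\varphi$. By the second, only the component of $\xi_-$ orthogonal to $\xi_+$ contributes to $\langle\xi_-,e^\varphi u\rangle$. This component has norm at most $\sqrt{1-\nu^2}\,\|\xi_-\|_2$, and $\sqrt{1-\nu^2}/\nu=2\theta/(1-\theta^2)$. Finally, $(1-\theta)\sqrt{\lambda_0}\,\|w\|_2\le(1-\theta)\|\nabla w\|_2\le\|\xi_-\|_2$.
\end{proof}

\begin{lemma}\label{leray}
Let $2\le q<\infty$ and $0\le\gamma<2\sqrt{\lambda_0}$. Then $\Pi$ and $\PP$ are bounded on $L^q_\gamma$, and $\PP$ is a projector onto the divergence free fields of $L^q_\gamma$.
\end{lemma}

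\begin{proof}
By interpolation, $e^{t\Delta_g}$ decays exponentially on $L^s$ for $1<s<\infty$, so $\Delta_g^{-1}$ is bounded there. With $J=(\ell-\Delta_g)^{-1/2}$ we have $-\Delta_g^{-1}=J(1-\ell\Delta_g^{-1})J$. By Remark \ref{facts}(4) and duality, $\Pi$, $\Pi^*=-\nabla\Delta_g^{-1}$ and $\QQ$ are bounded on $L^s$.

Now let $0<\gamma<\gamma'<2\sqrt{\lambda_0}$. Lemma \ref{angle}, with $\varphi=\pm\frac{\gamma'}2\min(d(x,\cdot),j)$ and $j\to\infty$, bounds the same three operators on $L^2_{\gamma'}$. Put $\tau=2\gamma/(q\gamma')$ and define $s\in[q,\infty)$ by $1/q=\tau/2+(1-\tau)/s$. Interpolation with change of measure \cite{SW} between $L^2_{\gamma'}$ and $L^s$ gives the bounds on $L^q_\gamma$.

By density, $\dive\PP f=0$. Conversely, let $u\in L^q_\gamma$ be divergence free, and take compactly supported cut-offs $\chi_j\uparrow1$ with $|\nabla\chi_j|\le1/j$. Then $\QQ(\chi_ju)=-\Pi^*g(\nabla\chi_j,u)\to0$, so $\QQ u=0$.
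\end{proof}

\section{The equations on a manifold}\label{sNS}

As in \cite{EM} and \cite{P}, the viscous term is twice the divergence of $\Def u$. The system is
\begin{equation}\label{NS}
\partial_tu+\dive(u\otimes u)+\nabla\pi=\Boch u+\Ric u,\qquad\dive u=0,\qquad u_{|t=0}=u_0 .
\end{equation}
It determines $\pi$ only up to a harmonic function. We follow \cite{P} and select the pressure given by $\Delta_g^{-1}$. Since $\Boch+\Ric=-\Delta_H+2\Ric$, this leads to
\begin{equation}\label{NSP}
\partial_tu+Au=-\PP\dive(u\otimes u),\qquad A=\Delta_H-2\PP\Ric .
\end{equation}
On the spaces of Lemma \ref{leray}, the Stokes operator $A$ is a bounded perturbation of $\Delta_H$. The semigroup $S(t)=e^{-tA}$ is therefore obtained by iterating
\begin{equation}\label{dyson}
S(t)=e^{-t\Delta_H}+2\int_0^te^{-(t-s)\Delta_H}\PP\Ric S(s)\,ds,
\end{equation}
and it preserves divergence free fields. With $T_t=\PP e^{-t\Delta_H}\dive$, the integral form of \eqref{NSP} is
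\begin{equation}\label{mild}
u=e^{-t\Delta_H}u_0+\cL u-\cB(u,u),
\end{equation}
where
$$\cL u(t)=2\int_0^te^{-(t-s)\Delta_H}\PP\Ric u(s)\,ds,\qquad\cB(u,v)(t)=\int_0^tT_{t-s}(u\otimes v)(s)\,ds .$$
These integrals will be taken in a space $L^p_\gamma$, the second one being improper at $s=0$. If $w$ denotes $\cL u-\cB(u,u)$ with $\PP$ omitted, then \eqref{mild} reads $u=e^{-t\Delta_H}u_0+w-\nabla\Pi w$. Hence $u$ solves the equations \eqref{NS} for $t>0$ in the sense of distributions, with $\pi=(\partial_t-\Delta_g)\Pi w$.

\section{Dispersive estimates for the Stokes semigroup}\label{sdisp}

\subsection{Statement of the estimates}
For $2\le p<\infty$ and $\gamma\ge0$, the distance from $\cM^p_\gamma$ to the energy space will be measured by
$$\theta(p,\gamma)=1-\frac2p+\frac{\gamma}{p\sqrt{\lambda_0}} .$$
We have $\theta(2,0)=0$, and $\theta(p,\gamma)<1$ exactly when $\gamma<2\sqrt{\lambda_0}$. Let $c_n(t)=\max(t^{-n/2},1)$.

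\begin{theorem}[Dispersive estimates]\label{disp}
Assume {\bf(A1-3)}. There is $\theta_*=\theta_*(M)\in(0,1]$ with the following property. If $\theta(p,\gamma)<\theta_*$, there is $\beta>0$ such that
\begin{equation}\label{edisp}
\|S(t)u_0\|_{\cM^q_\gamma}\le C\,c_n(t)^{\frac1p-\frac1q}e^{-\beta t}\|u_0\|_{\cM^p_\gamma}
\end{equation}
for $t>0$, $p\le q\le\infty$ and all divergence free $u_0\in\cM^p_\gamma$.
\end{theorem}

\begin{theorem}[Explicit range]\label{range}
Assume {\bf(A1-3)} and $-c_1g\le\Ric\le-c_0g$, with real $c_0\le c_1$. For $0\le\theta<1$ let
$$\omega(\theta)=(1-\theta^2)\lambda_0+\frac{c_1+c_0}2-\frac{c_1-c_0}2\sqrt{1+\frac{16\theta^2}{(1-\theta^2)^2}}\,.$$
The number $\theta_*$ can be chosen so that $\omega(\theta)>0$ implies $\theta<\theta_*$, and \eqref{edisp} holds whenever $0<\beta<\omega(\theta(p,\gamma))$. In particular, $\theta_*=1$ if $\Ric=-c_0g$ with $c_0>0$.
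\end{theorem}

From now on $\theta_*$ is chosen in this way.

\begin{corollary}[Smoothing estimates]
In the situation of \eqref{edisp}, with $q<\infty$,
$$\|\nabla S(t)u_0\|_{\cM^q_\gamma}\le C\,c_n(t)^{\frac1p-\frac1q+\frac1n}e^{-\beta t}\|u_0\|_{\cM^p_\gamma}.$$
\end{corollary}

\begin{proof}
By \eqref{dyson} and Remark \ref{facts}(2), $\nabla S(s)$ has norm $O(s^{-1/2})$ on $\cM^q_\gamma$ for $s\le1$. Take $s=\min(t/2,1)$ and apply \eqref{edisp} at time $t-s$.
\end{proof}

\subsection{Proof of Theorems \ref{disp} and \ref{range}}
There are two steps. The first is an energy estimate with exponential weights, in the manner of Davies \cite{Davies}.

\begin{prop}[Weighted energy estimates]\label{energy}
There are $\theta\in(0,1)$ and $\beta>0$ such that
\begin{equation}\label{W}
\|S(t)u_0\|_\varphi\le e^{-\beta t}\|u_0\|_\varphi
\end{equation}
for all $t\ge0$, all $\theta$-admissible $\varphi$ and all divergence free $u_0\in L^2$. The same estimate holds for every $\theta\in[0,1)$ with $\beta=\omega(\theta)$.
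\end{prop}

\begin{proof}
By density we may take $u_0\in H^2$. Then $u=S(t)u_0$ is a strong solution of $\partial_tu=\Boch u+\Ric u-2\QQ\Ric u$. For $v=e^\varphi u$ we have $g(\nabla u,\nabla(e^{2\varphi}u))=|\nabla v|^2-|\nabla\varphi|^2|v|^2$. Hence
\begin{equation}\label{ident}
\frac12\frac d{dt}\|v\|_2^2\le-\mathfrak a(v)+\theta^2\|\nabla v\|_2^2-2\langle\QQ\Ric u,u\rangle_\varphi .
\end{equation}

Suppose first that $\theta\le1/2$. As $\dive v=g(\nabla\varphi,v)$, we have $\|\dive v\|_2\le\theta\|\nabla v\|_2$. Assumption {\bf(A2)} and the integrated Bochner formula for $\Pi v$ then give $\|\QQ v\|_{H^1}\le C\theta\|v\|_{H^1}$. By {\bf(A3)} and the boundedness of $\Ric$, we have $\mathfrak a(\PP v)\ge c\|\PP v\|_{H^1}^2$, and therefore $\mathfrak a(v)\ge(c-C\theta)\|v\|_{H^1}^2$. The last term of \eqref{ident} is at most $C\theta\|v\|_2^2$ by Lemma \ref{angle}. This proves the first assertion, for $\theta$ small.

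For the second we centre the Ricci operator, as in \cite{WB2}: write $\Ric=-\frac{c_1+c_0}2+W$, where $W$ has operator norm at most $\frac{c_1-c_0}2$. Define $z\in L^2$ by $\langle f,z\rangle_\varphi=\langle\QQ f,u\rangle_\varphi$ for all $f\in L^2$. Since $\QQ u=0$, we have $\langle u,z\rangle_\varphi=0$. Lemma \ref{angle} thus gives
$$\|u-2z\|_\varphi^2=\|u\|_\varphi^2+4\|z\|_\varphi^2\le\Big(1+\frac{16\theta^2}{(1-\theta^2)^2}\Big)\|u\|_\varphi^2 .$$
The right hand side of \eqref{ident} equals
$$-(1-\theta^2)\|\nabla v\|_2^2-\frac{c_1+c_0}2\|v\|_2^2+\langle Wu,u-2z\rangle_\varphi,$$
and this is at most $-\omega(\theta)\|v\|_2^2$.
\end{proof}

The second step passes from weighted $L^2$ to $L^p$. It follows the principle of Rubio de Francia's extrapolation \cite{RdF}, with the resolvent of $\Delta_g$ in place of the maximal function.

\begin{prop}[$L^p\to L^p$ estimates]\label{extra}
Suppose that \eqref{W} holds for some $\theta<1$ and $\beta>0$, and that $\theta(p,\gamma)<\theta$. Then, for divergence free $u_0\in L^p_\gamma$ and uniformly in $x$,
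$$\|S(t)u_0\|_{p,\gamma,x}\le Ce^{-\beta t}\|u_0\|_{p,\gamma,x}.$$
\end{prop}

\begin{proof}
By Lemma \ref{leray} we may take $u_0\in\PP C_c^\infty\subset L^2\cap L^p$. Put $u=S(t)u_0$, $\psi=-\frac\gamma pd(x,\cdot)$ and $\psi_j=\max(\psi,-j)$. If $p=2$, use $\varphi=\psi_j$ in \eqref{W} and let $j\to\infty$. We now suppose that $\vartheta=1-2/p>0$.

Let $0\le f\in C_c^\infty$ with $\int f=1$, let $0<\varepsilon\le1$, and set $h=(\varepsilon-\Delta_g)^{-1}f$. This function is smooth and bounded, and
$$h\ge Gf,\qquad\int h\le\varepsilon^{-1},\qquad\Delta_gh\le\varepsilon h .$$
The field $X=\frac12\nabla\log(h+1/j)$ satisfies $\dive X\le\frac\varepsilon2-2|X|^2$. We repeat the classical proof of Hardy's inequality (see \cite{Carron}): for $\phi\in C_c^\infty$,
$$0\le\|\nabla\phi-\phi X\|_2^2\le\|\nabla\phi\|_2^2+\frac\varepsilon2\|\phi\|_2^2-\|\phi X\|_2^2 .$$
Consequently $\varphi=\psi_j+\frac\vartheta2\log(h+1/j)$ is admissible with the constant
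$$\frac\gamma{p\sqrt{\lambda_0}}+\vartheta\sqrt{1+\frac\varepsilon{2\lambda_0}}\,.$$
We fix $\varepsilon$, independently of $f$, $j$ and $x$, so that this is at most $\theta$. Letting $j\to\infty$ in \eqref{W} and using H\"older's inequality, we get
\begin{equation}\label{hweight}
\int e^{2\psi}|u(t)|^2h^\vartheta\le e^{-2\beta t}\int e^{2\psi}|u_0|^2h^\vartheta\le\varepsilon^{-\vartheta}e^{-2\beta t}\|e^\psi u_0\|_p^2 .
\end{equation}

Let $0<\eta\le1$. By Remark \ref{facts}(2) and (3), $e^\psi|e^{-\eta\Delta_H}u|\le C_\eta G(e^\psi|u|)$. The operator $G$ is symmetric and $G1\le1$. Two applications of Jensen's inequality yield
$$\int e^{2\psi}|e^{-\eta\Delta_H}u|^2f^\vartheta\le C_\eta\int e^{2\psi}|u|^2G(f^\vartheta)\le C_\eta\int e^{2\psi}|u|^2h^\vartheta .$$
The exponent conjugate to $p/2$ is $1/\vartheta$. Using \eqref{hweight} and taking the supremum over $f$, we find
$$\|e^\psi e^{-\eta\Delta_H}u(t)\|_p\le C_\eta e^{-\beta t}\|e^\psi u_0\|_p .$$

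It remains to remove the regularization. By \eqref{dyson}, $S(\eta)-e^{-\eta\Delta_H}$ has norm at most $C\eta$ on $L^p_\gamma$. So $y(t)=e^{\beta t}\|e^\psi u(t)\|_p$ satisfies
$$y(t+\eta)\le C_\eta\,y(0)+C\eta e^{\beta\eta}y(t).$$
Choose $\eta$ with $C\eta e^{\beta\eta}\le1/2$. As $y\le Cy(0)$ on $[0,\eta]$, iteration gives $y\le Cy(0)$ for all times.
\end{proof}

\noindent{\bf End of the proof of Theorems \ref{disp} and \ref{range}.}
Let $\theta_*$ be the supremum of the $\theta<1$ for which \eqref{W} holds with some $\beta>0$. The two propositions and the continuity of $\omega$ give all the assertions when $q=p$. By \eqref{dyson} and Lemma \ref{leray}, the bound \eqref{heat} holds for $S(t)$ when $2\le q<\infty$ and $0\le1/q-1/\tilde q\le1/n$. Composing finitely many such bounds gives \eqref{edisp} for $t\le1$. For $t>1$ write $S(t)=S(1)S(t-1)$. \qed

\section{Koch-Tataru and Fujita-Kato theorems on manifolds}\label{sKT}

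\subsection{Global solutions for small data}
Fix $2\le p<\infty$ and $0\le\gamma<2\sqrt{\lambda_0}$, and let $Z=\cM^p_\gamma\cap L^\infty$. For a time dependent field $u$ we set
$$\cC_ru=\Big(\cA_r\int_0^{r^2}|u(t)|^2dt\Big)^{1/2},\qquad\|u\|_Y=\sup_{0<t\le1}\Big(\sqrt t\,\|u(t)\|_Z+\|\cC_{\sqrt t}\,u\|_Z\Big).$$
Let $Y$ be the Banach space of the $u\in C((0,1],L^p_\gamma)$ for which this norm is finite. Since $p\ge2$, Minkowski's inequality gives
\begin{equation}\label{mink}
\|\cC_ru\|_{\cM^q_\gamma}^2\lesssim\int_0^{r^2}\|u(t)\|_{\cM^q_\gamma}^2dt,\qquad q\in\{p,\infty\}.
\end{equation}
In particular, $\|u\|_Y\lesssim\sup_t\|u(t)\|_Z$.

The data will be divergence free distributions $u_0=f+\dive F$, where $f,F\in L^1_N$ for some $N$. For these, $e^{-t\Delta_H}u_0$ is defined by the heat kernel and tends to $u_0$ in the sense of distributions. It is divergence free, because for $\phi\in C_c^\infty$ the function $e^{t\Delta_g}\phi$ and its first two derivatives have Gaussian decay.

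\begin{definition}
The space $E=E^p_\gamma$ consists of the data for which $\|u_0\|_E=\|e^{-t\Delta_H}u_0\|_Y$ is finite. The same expression with $L^\infty$ in place of $Z$ is the Koch-Tataru norm $\|u_0\|_{\bmo}$. A \emph{global mild solution} is a solution $u\in C((0,\infty),L^p_\gamma)$ of \eqref{mild} which is locally bounded in $Z$ for $t>0$ and whose restriction to $(0,1]$ lies in $Y$. Mild solutions on a bounded interval are defined in the same way.
\end{definition}

\begin{theorem}[Well-posedness for rough data]\label{main}
Assume {\bf(A1-3)} and $\theta(p,\gamma)<\theta_*$, and let $\beta>0$ be any rate for which \eqref{edisp} holds. There are $\delta,C>0$ such that every $u_0\in E^p_\gamma$ with $\|u_0\|_E\le\delta$ gives a global mild solution of \eqref{NS} with
\begin{equation}\label{emain}
\|u\|_Y+\sup_{t\ge1}e^{\beta t}\big(\|u(t)\|_{\cM^p_\gamma}+\|u(t)\|_\infty\big)\le C\|u_0\|_E .
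\end{equation}
It is the only one with $\|u\|_Y\le C\delta$, and $u(t)\to u_0$ in the sense of distributions as $t\to0$. The map $u_0\mapsto u$ is Lipschitz into $Y$ and into $L^\infty(1,T;Z)$ for each finite $T$.
\end{theorem}

\begin{corollary}[Well-posedness in Lebesgue spaces]\label{kato}
Assume {\bf(A1-3)}, $2\le p\le n$ and $1-2/p<\theta_*$. Every divergence free $u_0$ that is small in $L^p\cap L^n$ gives a global solution $u\in C([0,\infty),L^p\cap L^n)$, and
$$\|u(t)\|_{L^p\cap L^n}\le Ce^{-\beta t}\|u_0\|_{L^p\cap L^n}.$$
If $\omega(1-2/n)>0$, one can take $p=n$, so that smallness in $L^n$ is enough.
\end{corollary}

\begin{remark}
The case $p=2$, and the case $p=n$ for Einstein metrics, give the small data results of \cite{P}. On each of our manifolds, Theorem \ref{main} allows some $p>2$ and $\gamma>0$.

On a Hadamard $3$-manifold satisfying {\bf(A1)}, with sectional curvature in $[-b^2,-a^2]$, we have $\lambda_0\ge a^2$ by \cite{McKean}, and we can take $c_0=2a^2$, $c_1=2b^2$. Then
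$$\omega(1/3)\ge\frac{26}9a^2-\Big(\frac{\sqrt{13}}2-1\Big)(b^2-a^2),$$
which is positive for $b^2/a^2\le9/2$. The rate in \cite{WB2} has $2C_3\ge2$ in place of $\sqrt{13}/2-1<0.81$. We do not claim that $\omega$ is optimal: on $\HH^3$ the exact $L^3$ rate is $35a^2/9$ (see \cite{WB1}).
\end{remark}

The next lemma describes what $E$ contains. In it, and up to Proposition \ref{local} included, only {\bf(A1-2)} are used.

\begin{lemma}\label{data}
If $u_0=f+\dive F$ is divergence free, then $\|u_0\|_{\bmo}\lesssim\|f\|_\infty+\|F\|_\infty$ and
\begin{equation}\label{data1}
\|u_0\|_E\lesssim\|u_0\|_{\bmo}+\|f\|_{\cM^p_\gamma}+\|F\|_{\cM^p_\gamma}.
\end{equation}
Moreover, for $1\le m\le p$,
\begin{equation}\label{data2}
\|u_0\|_E\lesssim\sup_{0<r\le1}r\,\big\|\cA_r|u_0|\big\|_\infty+\|u_0\|_{\cM^m_\gamma}.
\end{equation}
In particular, $\|u_0\|_E\lesssim\|u_0\|_Z$ and $\|u_0\|_E\lesssim\|u_0\|_n+\|u_0\|_p$.
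\end{lemma}

\begin{proof}
The contribution of $f$ is handled by \eqref{mink}. For $w=e^{-t\Delta_H}\dive F$ we have $\sqrt t\,|w|\lesssim k_{\sqrt t}|F|$. To bound $\cC_rw(x)$, let $F_1=F1_{B(x,2r)}$. Since the form domain of $\Delta_H$ is $H^1$, the spectral theorem gives $\int_0^1\|e^{-t\Delta_H}\dive F_1\|_2^2dt\lesssim\|F_1\|_2^2$. For $t\le r^2$, the kernel of $e^{-t\Delta_H}\dive$ is $O(r^{-1}k_r)$ at distances at least $r$, which takes care of $F-F_1$. Hence $\cC_rw\lesssim(k_r|F|^2)^{1/2}$, and the first two assertions follow.

Now normalize the right hand side of \eqref{data2} to $1$ and let $w=e^{-t\Delta_H}u_0$. By \eqref{aver}, $k_r|u_0|\lesssim1/r$, and so $|w(t)|\lesssim t^{-1/2}$. For $t\le r^2$ the kernel of $\cA_rk_{\sqrt t}$ is $O(k_r)$, so $\cA_r|w(t)|\lesssim1/r$. These two bounds give $\cC_rw\lesssim1$. Finally, $\|w(t)\|_{\cM^p_\gamma}\lesssim t^{-(1-m/p)/2}$ by H\"older's inequality, and we apply \eqref{mink}.
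\end{proof}

\begin{remark}
On $\HH^n$ of curvature $-1$, all $p\ge2$ and all $\gamma<n-1$ are allowed in Theorem \ref{main}. The Morrey data of \cite{CF} satisfy $\int_{B}|u_0|^m\le C|B|^{\lambda/n}$ on all balls $B$, with $n-m\le\lambda<n$. By \eqref{data2} they lie in $E^p_\gamma$ for $p=\max(m,2)$ and $(n-1)\lambda/n<\gamma<n-1$. The space $E$ also contains $\dive F$ for every antisymmetric $F\in Z$, and such data need not be functions.
\end{remark}

\subsection{The bilinear estimate}
We use the splitting of \cite{KT} into near and far parts. The near part is treated by duality and maximal regularity (compare \cite{AF}), through the following trace inequality. Its proof adapts Uchiyama's argument for the Carleson embedding theorem (see \cite{Nik}). Double integrals are over $(0,1)\times M$.

\begin{lemma}\label{trace}
Let $u\in Y$, and let $z\in H^1(0,1;L^2)\cap L^2(0,1;H^2)$ be a vector field with $z(1)=0$. Then
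$$\iint|u|^2|\nabla z|^2\lesssim\|u\|_Y^2\iint\big(|\partial_tz|^2+|\nabla^2z|^2\big).$$
\end{lemma}

\begin{proof}
Let $\|u\|_Y=1$. By truncation we may suppose that $u$ is bounded with compact support; its continuity will not be used. By density we may take $z\in C_c^\infty([0,1)\times M)$. The function
$$U(t)=\int_0^te^{(t-s)\Delta_g}|u(s)|^2ds$$
satisfies $0\le U\le C$. Indeed, the part $s>t/2$ is at most $\int_{t/2}^tds/s$, and the rest is $O\big(k_{\sqrt t}((\cC_{\sqrt t}\,u)^2)\big)$ by \eqref{aver}. Hence $\Phi=1-e^{-U}$ satisfies $0\le\Phi\le1$, $\Phi(0)=0$ and
$$(\partial_t-\Delta_g)\Phi=e^{-U}\big(|u|^2+|\nabla U|^2\big)\ge c\big(|u|^2+|\nabla\Phi|^2\big).$$
Let $I=\iint(|u|^2+|\nabla\Phi|^2)|\nabla z|^2$, which is finite, and $D=\iint(|\partial_tz|^2+|\nabla^2z|^2)$. Multiplying by $|\nabla z|^2$ and integrating by parts in time and in space, we obtain
$$cI\le\iint\Big(2g\big(\partial_tz,\Phi\Boch z+\nabla_{\nabla\Phi}z\big)+g\big(\nabla\Phi,\nabla|\nabla z|^2\big)\Big)\lesssim D+\sqrt{ID}.$$
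Thus $I\lesssim D$.
\end{proof}

\begin{prop}\label{bil}
We have $\|\cB(u,v)\|_Y\lesssim\|u\|_Y\|v\|_Y$, and $\cB(u,v)(t)\to0$ in the sense of distributions as $t\to0$. Moreover,
\begin{equation}\label{onZ}
\|e^{-t\Delta_H}\PP\|_{Z\to Z}+\|T_t\|_{Z\to Z}\lesssim t^{-1/2},\qquad0<t\le1 .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: the kernel.} The bound on $e^{-t\Delta_H}\PP$ follows from Lemma \ref{leray} and \eqref{heat}, since $Z\subset\cM^q_\gamma$ for $q=\max(p,n)$. As $\PP\Delta_H=d^*d$, we can write $T_t=T_2+K_t$, where
\begin{align*}
K_t&=\int_t^2d^*d\,e^{-s\Delta_H}\dive\,ds\\
&=\int_t^2\big(de^{-s\Delta_H/3}\big)^*\big(de^{-s\Delta_H/3}\big)\big(e^{-s\Delta_H/3}\dive\big)\,ds .
\end{align*}
By Remark \ref{facts}(2), the integrand has a kernel of size $s^{-(n+3)/2}e^{-cd(x,y)^2/s}$. Therefore
\begin{equation}\label{oseen}
|K_t(x,y)|\lesssim\big(\sqrt t+d(x,y)\big)^{-n-1}e^{-cd(x,y)^2}.
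\end{equation}
The remaining operator $T_2=e^{-\Delta_H}\PP e^{-\Delta_H}\dive$ maps $L^1$ to $L^2$ and satisfies $\|T_2F\|_Z\lesssim\|k_1|F|\|_Z$. This proves \eqref{onZ}.

\emph{Step 2: bounds at a fixed time.} Let $\|u\|_Y=\|v\|_Y=1$, $F=u\otimes v$ and $m_r=k_r(\cC_ru\,\cC_rv)$. Then $\|m_r\|_Z\lesssim1$. By \eqref{aver} and the Cauchy-Schwarz inequality,
\begin{equation}\label{major}
k_r\Big(\int_0^{r^2}|F|\,ds\Big)(x')\lesssim m_r(x)\qquad\text{if }d(x,x')\le r .
\end{equation}
In particular $T_2\int_0^tF\,ds$ is bounded in $Z$, hence in $Y$. It remains to consider $w(t)=\int_0^tK_{t-s}F(s)\,ds$. By \eqref{oseen} and \eqref{major}, the part $s<t/2$ is $O(t^{-1/2}m_{\sqrt t})$ pointwise. The other part has norm in $Z$ at most $C\int_{t/2}^t(t-s)^{-1/2}s^{-1}ds$. Thus $\sqrt t\,\|w(t)\|_Z\lesssim1$.

These majorants and dominated convergence show that the improper integral defining $\cB$ converges in $L^p_\gamma$. Continuity for $t>0$ then follows from the semigroup property and \eqref{onZ}.

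\emph{Step 3: the Carleson bound.} Fix $x$ and $r\le1$, and let $v_1=v1_{(0,r^2)\times B(x,2r)}$. At distances at least $r$, \eqref{oseen} gives $|K_{t-s}|\lesssim r^{-1}k_r$. By \eqref{major}, the term $u\otimes(v-v_1)$ contributes $O(m_r(x))$ to $\cC_rw(x)$.

For the near part, let $f\in L^2((0,1)\times M)$ and $z(s)=\int_s^1e^{-(t-s)\Delta_H}\PP f(t)\,dt$. By the spectral theorem and Remark \ref{facts}(5), $\partial_sz$ and $\nabla^2z$ are bounded in $L^2L^2$ by $C\|f\|_{L^2L^2}$. Lemma \ref{trace} gives
$$\Big|\iint g(\cB(u,v_1),f)\Big|\le\iint|v_1||u||\nabla z|\lesssim\|v_1\|_{L^2L^2}\|f\|_{L^2L^2}.$$
(To justify the first inequality, cut off $v_1$ near $t=0$; the resulting bound on $\cB(u,v_1)$ passes to the limit by Fatou's lemma.) Also $\|u\otimes v_1\|_{L^1L^1}\lesssim\|v_1\|_{L^2L^2}$, so the part of $\cB(u,v_1)$ that comes from $T_2$ obeys the same $L^2L^2$ bound. By difference, so does the part that comes from $K$. Since $r^{-n}\|v_1\|_{L^2L^2}^2\lesssim k_r((\cC_rv)^2)(x)$ by \eqref{aver}, we conclude that
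$$\cC_rw\lesssim m_r+\big(k_r((\cC_rv)^2)\big)^{1/2}.$$
The right hand side is bounded in $Z$, because $k_r$ is bounded on $\cM^{p/2}_\gamma$ and on $L^\infty$.

\emph{Step 4: the limit $t\to0$.} By dominated convergence, $T_2\int_0^tF\,ds\to0$ in $L^p_\gamma$. For a test field $\phi$ and a fixed $o\in M$, the tensor $K_t^*\phi=-\int_t^2\nabla e^{-s\Delta_H}d^*d\phi\,ds$ is bounded by $C_\phi k_1(o,\cdot)$, uniformly in $t$. Hence $|\langle w(t),\phi\rangle|\le C_\phi k_1(\int_0^t|F|\,ds)(o)$, which tends to $0$ by \eqref{major} and dominated convergence.
\end{proof}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{kato}}
We first solve the equation up to time one.

\begin{prop}\label{local}
Assume {\bf(A1-2)}. There are $\delta_0,\rho_0>0$ such that, if $\|u_0\|_E<\delta_0$, equation \eqref{mild} has a unique solution on $(0,1]$ with $\|u\|_Y\le\rho_0$. It is divergence free, depends on $u_0$ in a Lipschitz way, and tends to $u_0$ in the sense of distributions. Writing $\Psi(u_0)=u(1)$, we also have:
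\begin{itemize}
\item[i)] if $u_0\in L^p_\gamma$, then $\|\Psi(u_0)-S(1)u_0\|_Z\lesssim\|u_0\|_E^2$;
\item[ii)] if $u_0\in Z$, then $\sup_{t\le1}\|u(t)\|_Z\lesssim\|u_0\|_Z$;
\item[iii)] if $\gamma=0$, $p\le n$ and $u_0\in L^p\cap L^n$, then $u\in C([0,1],L^p\cap L^n)$, with norm $O(\|u_0\|_{L^p\cap L^n})$.
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{onZ}, $\|\cL u(t)\|_Z\le C\int_0^t(t-s)^{-1/2}\|u(s)\|_Z\,ds$. Iterating,
$$\|\cL^ju(t)\|_Z\le\frac{C^j\,t^{(j-1)/2}}{\Gamma((j+1)/2)}\|u\|_Y,\qquad j\ge1 .$$
So $\cJ=\sum_{j\ge0}\cL^j=(I-\cL)^{-1}$ is bounded on $Y$, and \eqref{mild} becomes
$$u=u_1-\cJ\cB(u,u),\qquad u_1=\cJ e^{-t\Delta_H}u_0 .$$
By Proposition \ref{bil}, the contraction principle gives existence, uniqueness, Lipschitz dependence and $\|u\|_Y\lesssim\|u_0\|_E$. Each term on the right of \eqref{mild} is divergence free. The initial condition follows from Proposition \ref{bil} and $\|\cL u(t)\|_{\cM^p_\gamma}=O(\sqrt t)$. If $u_0\in L^p_\gamma$, then $u_1(t)=S(t)u_0$ by \eqref{dyson}, which proves i).

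For the other statements we use the expansion $u=\sum_{j\ge0}(-\cJ\cB(u,\cdot))^ju_1$ and the norms
$$\sup_t\|v(t)\|_Z,\qquad\sup_t\|v(t)\|_q\quad(q=p,n),\qquad\sup_tt^{1/4}\|v(t)\|_{2n}.$$
The operator $\cJ$ is bounded for each of them, by the same iteration as above. So is $\cB(u,\cdot)$, with norm $O(\|u\|_Y)$, because $\|u(s)\|_\infty\le s^{-1/2}\|u\|_Y$ and $T_t$ has norm $O(t^{-1/2})$ on $Z$, $L^q$ and $L^{2n}$. Both operators also preserve the property that $t^{1/4}\|v(t)\|_{2n}\to0$ as $t\to0$. After decreasing $\delta_0$, the series therefore converges in each of these norms that is finite for $e^{-t\Delta_H}u_0$. This gives ii) and the bound in iii).

In case iii), \eqref{heat} and density give $t^{1/4}\|e^{-t\Delta_H}u_0\|_{2n}\to0$, so $u$ has the same property. For $q=p,n$ it follows that
$$\|\cB(u,u)(t)\|_q\lesssim\int_0^t(t-s)^{-3/4}\|u(s)\|_{2n}\|u(s)\|_q\,ds\longrightarrow0 .$$
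As $\|\cL u(t)\|_q=O(t)$, the solution is continuous at $t=0$. For $t>0$ it is continuous in $L^p$ and locally bounded in $L^\infty$, hence continuous in $L^n$.
\end{proof}

\noindent{\bf End of the proof of Theorem \ref{main} and Corollary \ref{kato}.}
By \eqref{edisp}, $N(w)=\sup_{j\ge0}e^{\beta j}\|S(j)w\|_Z$, where $j$ runs over the integers, is an equivalent norm on the divergence free fields of $Z$. By Lemma \ref{data} and Proposition \ref{local} i),
$$N(\Psi(w))\le e^{-\beta}N(w)\big(1+CN(w)\big)$$
for small $w$. Let $w_1=\Psi(u_0)$ and $w_{j+1}=\Psi(w_j)$. Then $N(w_1)\lesssim\|u_0\|_E$. If $\delta$ is small, induction shows that all the $w_j$ are defined and that $N(w_{j+1})\le e^{-\beta/2}N(w_j)$. The product of the factors $1+CN(w_j)$ is then bounded, so $N(w_j)\lesssim e^{-\beta j}\|u_0\|_E$.

On $(j,j+1]$ we take the solution issued from $w_j$. By the semigroup property this defines a global mild solution, and Proposition \ref{local} ii) gives \eqref{emain}. Uniqueness and Lipschitz dependence hold up to time one by Proposition \ref{local}, once $C\delta\le\rho_0$. They extend to later times by \eqref{onZ} and Gronwall's lemma with the kernel $(t-s)^{-1/2}$.

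For the corollary take $\gamma=0$. We use Lemma \ref{data} for the smallness in $E$, Proposition \ref{local} iii) for $t\le1$, and \eqref{emain} with $Z\subset L^p\cap L^n$ for $t\ge1$. The last assertion follows from Theorem \ref{range}. \qed

\section{Remarks on the range of exponents}\label{sopt}

One might hope that $\theta_*=1$ on all the manifolds of \cite{P}, or at least that $p=n$ is always allowed there. We show that both hopes fail, and that $\theta_*$ has no positive lower bound in the class {\bf(A1-3)}. Let $L^p_\sigma$ be the space of divergence free fields in $L^p$. We say that $M$ is \emph{$L^p$-unstable} if $S(1)$ has spectral radius greater than one on the complexification of $L^p_\sigma$. By Theorem \ref{disp}, this forces $\theta_*\le1-2/p$.

\begin{theorem}[Linear instability]\label{unst}\leavevmode
\begin{itemize}
\item[i)] A product of two real hyperbolic spaces of dimensions at least two which is not Einstein is $L^p$-unstable for all large $p$.
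\item[ii)] For $n\ge16$, the product of the plane of curvature $-1$ with the $(n-2)$-dimensional hyperbolic space of curvature $-\frac1{6(n-3)^2}$ is $L^n$-unstable.
\item[iii)] For every $p_0>2$ there is a homogeneous metric on $\RR^3$ which satisfies {\bf(A1-3)} and is $L^p$-unstable for all $p>p_0$.
\end{itemize}
\end{theorem}

The manifolds in i) and ii) are Hadamard symmetric spaces with negative Ricci curvature, so they satisfy the hypotheses (H1-4) of \cite{P}.

\begin{corollary}[Non-linear instability]\label{nonlin}
Let $M$ be as in {\rm ii)}, or as in {\rm iii)} with $p_0<3$. There is $\varepsilon_0>0$ such that, for every $\delta>0$, one can find a divergence free $u_0\in L^2\cap L^n$, a time $T$ and a mild solution $u\in C([0,T],L^n)$ with
$$\|u_0\|_n<\delta,\qquad\|u(T)\|_n>\varepsilon_0 .$$
\end{corollary}

\begin{proof}
Take $p=n$ and $\gamma=0$ in Lemma \ref{data} and Proposition \ref{local}. The map $\Psi$ is continuous from an open ball around $0$ in $L^n_\sigma$ into $L^n_\sigma$, and $\Psi(w)=S(1)w+O(\|w\|_n^2)$. By \cite[Theorem 5.1.5]{Henry} (see also \cite{GTZ}), a map of this form is unstable at $0$ if its linear part has spectral radius greater than one. That is, for some $\varepsilon_0>0$ there are arbitrarily small $w$ for which an iterate $\Psi^j(w)$ is defined and has norm greater than $\varepsilon_0$. Since $\Psi^j$ is continuous, we can move $w$ into the dense subspace $\PP C_c^\infty\subset L^2\cap L^n$. We then join the $j$ local solutions.
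\end{proof}

\begin{proof}[Proof of Theorem \ref{unst}]
\emph{Products.} On a hyperbolic space of dimension $m$ and curvature $-a^2$, put $h=(m-1)a$. Then $\Ric=-\rho g$ with $\rho=h^2/(m-1)$. If $\re\zeta\le1/2$, the radial solution of $-\Delta_g\phi=h^2\zeta(1-\zeta)\phi$ is $O((1+r)e^{-hr\re\zeta})$ (see \cite[Chapter IV]{Helgason}). If also $\re\zeta>1/p$, it belongs to $L^p$, and so do all its derivatives by interior elliptic estimates. Hence $\mu=h^2(x+iy)$ is an eigenvalue with such an eigenfunction whenever $p>2$ and
\begin{equation}\label{parab}
x>\frac{p-1}{p^2}+\frac{y^2}{(1-2/p)^2}.
\end{equation}

Take such pairs $(\mu_j,\phi_j)$ on the two factors, whose constants we call $h_j$, $\rho_j$. Put $\phi=\phi_1\phi_2$, $\sigma=\mu_1+\mu_2$ and
$$u=\mu_2\nabla_1\phi-\mu_1\nabla_2\phi,$$
where $\nabla_j$ is the gradient along the $j$-th factor. This field is non-zero, $\dive u=0$ and $\Delta_Hu=\sigma u$. Moreover,
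$$-\Ric u=\frac{\rho_1\mu_2+\rho_2\mu_1}\sigma\,u+\frac{(\rho_1-\rho_2)\mu_1\mu_2}\sigma\,\nabla\phi .$$
Since $\phi\in W^{3,p}$, the density of $C_c^\infty$ shows that $\PP\nabla\phi=0$ and that $u$ is in the domain of $A$ in $L^p$. Thus
\begin{equation}\label{Lambda}
Au=\Lambda u,\qquad\Lambda=\sigma+2\,\frac{\rho_1\mu_2+\rho_2\mu_1}\sigma ,
\end{equation}
and it suffices to achieve $\re\Lambda<0$.

For i), fix $D>\max_jh_j^{-2}$ and let
$$\mu_1=Ds^2+is,\qquad\mu_2=Ds^2(1+2i)-is .$$
For each small real $s\ne0$, both satisfy \eqref{parab} when $p$ is large. We have $\sigma=2Ds^2(1+i)$, and hence
$$\re\Lambda=\frac{\rho_2-\rho_1}{2Ds}+O(1).$$
As $\rho_1\ne\rho_2$, this is negative for small $s$ of the appropriate sign.

In case ii), $h_1=\rho_1=1$, $h_2^2=1/6$ and $\rho_2=\frac1{6(n-3)}\le\frac1{78}$. We choose
$$\mu_1=\frac{4+7i}{42},\qquad\mu_2=\frac16\cdot\frac{4-7i}{28},\qquad\text{so that}\quad\sigma=\frac{20+21i}{168}.$$
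For $p=16$ and $x+iy=(4\pm7i)/N$, condition \eqref{parab} reads $(5N-128)(3N-128)<0$. It holds for $N=42$ and $N=28$, and it becomes weaker as $p$ increases. Since $\re(\mu_2/\sigma)=-67/841$ and $\re(\mu_1/\sigma)=908/841$, formula \eqref{Lambda} gives
$$\re\Lambda\le\frac5{42}+\frac2{841}\Big(\frac{908}{78}-67\Big)<-\frac1{100}.$$

\emph{The three-dimensional example.} Let $\alpha_1=-1/p_0$, $\alpha_2=1+1/p_0$ and
$$g=dy^2+e^{2\alpha_1y}dx_1^2+e^{2\alpha_2y}dx_2^2 .$$
This is a left invariant metric on a solvable group, so {\bf(A1)} holds. The volume element is $e^ydy\,dx$. Hence $\|f\|_2\le2\|\partial_yf\|_2$, which gives {\bf(A2)}.

In the frame $e_0=\partial_y$, $e_i=e^{-\alpha_iy}\partial_{x_i}$ ($i=1,2$), the only non-zero covariant derivatives are $\nabla_{e_i}e_0=\alpha_ie_i$ and $\nabla_{e_i}e_i=-\alpha_ie_0$. The Ricci operator is diagonal, with entries $-\alpha_1^2-\alpha_2^2$, $-\alpha_1$, $-\alpha_2$. For $u=\sum u^je_j$ we drop some non-negative terms and use the skew-symmetry of $e_1$, $e_2$ on $L^2$:
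\begin{align*}
\mathfrak a(u)&\ge\sum_{i=1}^2\Big(\|\partial_yu^i\|_2^2+\alpha_i\|u^i\|_2^2+\|e_iu^0-\alpha_iu^i\|_2^2+\|e_iu^i+\alpha_iu^0\|_2^2\Big)\\
&\ge\sum_{i=1}^2\Big(\big(\alpha_i+\tfrac12\big)^2\|u^i\|_2^2+\|e_iu^i+2\alpha_iu^0\|_2^2-3\alpha_i^2\|u^0\|_2^2\Big).
\end{align*}
If $\dive u=0$, we also have $\mathfrak a(u)=2\|\Def u\|_2^2\ge2\|\partial_yu^0\|_2^2\ge\frac12\|u^0\|_2^2$. As $\alpha_i>-1/2$, the two inequalities together give {\bf(A3)}.

Let $L=-\Boch-\Ric$, so that $A=\PP L$ on divergence free fields. For a function $w$ of $y$ alone,
$$L(we_1)=\big(-w''-w'+(\alpha_1^2+\alpha_1)w\big)e_1 .$$
Thus $e^{-y/p}e_1$ is a formal eigenfield, with eigenvalue
$$\Lambda=\Big(\frac1p-\frac1{p_0}\Big)\Big(1-\frac1p-\frac1{p_0}\Big)<0\qquad\text{for }p>p_0 .$$
To localize it, take non-zero $\psi\in C_c^\infty(\RR)$ and $\chi\in C_c^\infty(\RR^2)$. The fields
$$u_N=e^{-y}\Big(\psi'(y)\chi(x/N)\,\partial_{x_1}-N^{-1}\psi(y)(\partial_1\chi)(x/N)\,\partial_y\Big)$$
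are divergence free with compact support. The coefficients of $L$ do not depend on $x$. So, with $w=e^{(\alpha_1-1)y}\psi'$,
$$\lim_{N\to\infty}\frac{\|(L-\Lambda)u_N\|_p}{\|u_N\|_p}=\frac{\|(L-\Lambda)(we_1)\|_{L^p(e^ydy)}}{\|w\|_{L^p(e^ydy)}}.$$
For $\psi=e^{(1-\alpha_1-1/p)y}\chi_0(y/R)$, with a fixed non-zero $\chi_0\in C_c^\infty(\RR)$, the right hand side is $O(1/R)$. Since $\PP$ is bounded on $L^p$, the number $\Lambda$ is an approximate eigenvalue of $A$ on $L^p_\sigma$. Therefore $e^{-\Lambda}>1$ lies in the spectrum of $S(1)$.
\end{proof}

Corollary \ref{nonlin} shows that the estimate of Corollary \ref{kato} fails for $p=n$ on these manifolds, even with $\beta=0$. It does not assert that any solution blows up. We do not know whether $p=n$ is allowed without any pinching on the manifolds of \cite{P} when $3\le n\le15$.

\end{document}
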